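# Poincaré duality for rigid Hyodo–Kato cohomology without unipotence or properness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ertl and Yamada proved Poincaré duality for the rigid Hyodo–Kato cohomology of a *proper* strictly semistable log scheme with coefficients in a *unipotent* log overconvergent $F$-isocrystal. We remove both hypotheses. We define cohomology with compact support for every separated strictly semistable log scheme of finite type. We then prove finiteness, the Hyodo–Kato isomorphism and Poincaré duality for all log overconvergent $F$-isocrystals. No compactification or global lifting is assumed.

## 1. Introduction

We follow the notation of [EY]. Let $V$ be a complete discrete valuation ring of mixed characteristic $(0,p)$, with fraction field $K$, uniformiser $\pi$ and perfect residue field $k$. Put $W=W(k)$ and $F=W[1/p]$, with Frobenius $\sigma$. The log structures of $k^0$ and $W^0$ are given by $1\mapsto0$, that of $\mathcal S=\operatorname{Spwf}W[[s]]$ by $1\mapsto s$, and that of $V^\sharp$ by $1\mapsto\pi$. The log structure of $W^\varnothing$ is trivial.

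Throughout, $Y$ is a strictly semistable log scheme over $k^0$, separated, of finite type and of pure dimension $d$, with horizontal divisor $D$. An *isocrystal* is a locally free log overconvergent isocrystal $\mathcal E$ on $Y/W^\varnothing$, as in [EY, §1]. We write
$$H^i_\star(Y,\mathcal E),\qquad \star\in\{\varnothing,0,\pi,\mathrm{HK}\},$$
for log rigid cohomology over $W^\varnothing$, $W^0$, $V^\sharp$, and for rigid Hyodo–Kato cohomology. The coefficient field $L_\star$ is $K$ for $\star=\pi$ and $F$ otherwise. There are natural maps $\Psi_0:H_{\mathrm{HK}}\to H_0$ and $\Psi_\pi:H_{\mathrm{HK}}\to H_\pi$. The second is the Hyodo–Kato map $\Psi_{\pi,\log}$, for any chosen branch of the logarithm.

### Previous results

The best results I know in this setting are the following.

* Yamada [Ya] proved that $\Psi_\pi\otimes K$ is an isomorphism for **unipotent** $\mathcal E$. This extends the case of constant coefficients in [GK2, EY0].
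* Ertl and Yamada [EY, Theorem 6.1] proved duality in all four theories for **proper** $Y$ and **unipotent** $F$-isocrystals. They define compact supports only for proper $Y$. They deduce duality from Tsuji's theorem for locally free crystals on proper log schemes [Ts].
* For smooth varieties without log structure, Kedlaya [Ke1] proved finiteness and duality with arbitrary overconvergent $F$-isocrystals.

Later work includes compact supports and duality with constant coefficients for varieties over $p$-adic fields [AGN, Sh], a six-functor formalism for Hyodo–Kato stacks [ABLRS], and semistable comparison with coefficients for proper formal schemes (see [DDY] and its references). To my knowledge, these works do not treat the log rigid cohomology of a general log overconvergent $F$-isocrystal.

### New results

In §3 we define $H^i_{\star,c}(Y,\mathcal E)$ for every $Y$. It agrees with the definition of [EY] when $Y$ is proper.

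**Theorem A.** Let $\mathcal E$ be an isocrystal with nilpotent vertical residues (§4). Every $F$-isocrystal has this property. For $a\in\{0,\pi\}$, the map $\Psi_a$ induces isomorphisms
$$H^i_{\mathrm{HK}}(Y,\mathcal E)\otimes_FL_a\cong H^i_a(Y,\mathcal E),\qquad H^i_{\mathrm{HK},c}(Y,\mathcal E)\otimes_FL_a\cong H^i_{a,c}(Y,\mathcal E).$$
The monodromy operator $N$ is nilpotent on both Hyodo–Kato groups.

**Theorem B.** Let $(\mathcal E,\Phi)$ be any $F$-isocrystal on $Y$, where $Y$ need not be proper. Put $(\delta,w)=(2d+1,d+1)$ if $\star=\varnothing$, and $(\delta,w)=(2d,d)$ otherwise.

1. The spaces $H^i_\star(Y,\mathcal E)$ and $H^i_{\star,c}(Y,\mathcal E)$ are finite-dimensional.
2. There are canonical traces $\mathrm{Tr}_\star:H^\delta_{\star,c}(Y)\to L_\star$ such that $\langle x,y\rangle_\star=\mathrm{Tr}_\star(x\cup y)$ is a perfect pairing
$$H^i_\star(Y,\mathcal E)\times H^{\delta-i}_{\star,c}(Y,\mathcal E^\vee)\longrightarrow L_\star .$$
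3. For $\star\ne\pi$ we have $\langle\varphi x,\varphi y\rangle_\star=p^w\sigma\langle x,y\rangle_\star$, and $\varphi$ is bijective on both spaces. Also $\langle Nx,y\rangle_{\mathrm{HK}}+\langle x,Ny\rangle_{\mathrm{HK}}=0$.
4. For $a\in\{0,\pi\}$ and every branch of the logarithm, $\langle\Psi_ax,\Psi_ay\rangle_a=\langle x,y\rangle_{\mathrm{HK}}$.

In particular,
$$H^i_{\mathrm{HK}}(Y,\mathcal E)\cong H^{2d-i}_{\mathrm{HK},c}(Y,\mathcal E^\vee)^*(-d)$$
as $(\varphi,N)$-modules.

The proof does not use crystalline cohomology. We define compact supports by a valuative condition, which makes both theorems local on $Y$. We then decompose the local tubes into boxes on which the connection has a normal form.

Several ideas come from earlier work. Taking supports in tubes is due to Berthelot. Covering a semistable tube by the tubes of its strata is due to Große-Klönne [GK2]. The projector in Proposition 4.2 is a variant of Kedlaya's argument in [Ke2, §3].

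## 2. Set-up

### 2.1. Charts

Write $[n]=\{1,\dots,n\}$. A *chart* consists of an affine scheme $P$ étale over $\operatorname{Spec}W[x_1,\dots,x_{d+1}]$, integers $1\le n\le r\le d+1$, and an identification over $k^0$ of an open $Z\subset Y$ with $V(p,s)\subset P$. Here $s=x_1\cdots x_n$, and the log structure is generated by $x_1,\dots,x_r$. The equation of $D$ is $x_{n+1}\cdots x_r$.

Charts cover $Y$, and a principal open subset of a chart is a chart. The weak completion $\mathcal Z$ of $P$ along $Z$ is log smooth over $\mathcal S$. It has a Frobenius lift $\phi$ with $\phi(x_j)=x_j^p$.

The sheaf $\omega^1$ of log differentials over $W^\varnothing$ has basis $d\log x_j$ for $j\le r$ and $dx_j$ for $j>r$. Let $\theta_1,\dots,\theta_{d+1}$ be the dual commuting vector fields. Put $\bar\omega^\bullet=\omega^\bullet/(d\log s\wedge\omega^{\bullet-1})$.

An *atlas* is a finite family of charts $(Z_\lambda)_{\lambda\in\Lambda}$ covering $Y$. For a tuple $\underline\lambda$, let $\mathcal Z_{\underline\lambda}$ be the exactified product over $\mathcal S$, as in [EY, §1]. It is affine and supported on $Z_{\underline\lambda}=\bigcap Z_{\lambda_j}$. We use the fibration theorem ([EY0, Proposition 1.38], applied as in [EY, §3]):

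**(Fib)** Zariski locally on $Z_{\mu\underline\lambda}$, the projection $\mathcal Z_{\mu\underline\lambda}\to\mathcal Z_{\underline\lambda}$ is a product with a formal polydisc.

An isocrystal gives a vector bundle $E$ with integrable log connection on each generic fibre. These bundles are compatible with pull-back. We also write $\theta_j$ for $\nabla_{\theta_j}$.

### 2.2. Tubes as germs

We use Berkovich spaces. A dagger affinoid is a compact subset of a boundaryless analytic space $M$, with the sheaf of functions restricted from $M$. The ambient space $M$ is well defined up to shrinking. Morphisms, vector bundles and connections extend uniquely as germs [GK1, §§1–2].

The generic fibre of $\mathcal Z_{\underline\lambda}$ is an increasing union of dagger affinoids. It therefore gives a locally compact space $T_{\underline\lambda}$, the *tube*, with an ambient space near each compact subset. For $a\in\{0,\pi\}$, let $T^a_{\underline\lambda}$ be its fibre $s=a$ over $L_a$. There is a specialisation map $\mathrm{sp}$ to $Y$. If $U\subset Y$ is open, then $]U[\,=\mathrm{sp}^{-1}(U)$ is **closed** in the tube.

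We use three standard facts about sheaves on locally compact spaces.

* Mayer–Vietoris holds for finite closed covers.
* Cohomology is the derived limit over a compact exhaustion.
* The cohomology of a compact set is the colimit over its neighbourhoods. It is also the colimit over any decreasing family of compact sets with that intersection.

By the last two facts and acyclicity of affinoids, coherent cohomology on a tube agrees with that on the dagger space.

Let $\omega^\bullet[u]_m$ consist of the polynomials in $u$ of degree at most $m$, with $du=-d\log s$. The definitions of [EY] now read
$$R\Gamma_\varnothing=R\Gamma(T_\bullet,E\otimes\omega^\bullet),\qquad R\Gamma_a=R\Gamma(T^a_\bullet,E\otimes\bar\omega^\bullet),$$
$$R\Gamma_{\mathrm{HK}}=\varinjlim_mR\Gamma(T_\bullet,E\otimes\omega^\bullet[u]_m).\tag{1}$$
Here $N=\partial_u$ and $\phi(u)=pu$. The map $\Psi_a$ restricts to the fibre and sets $u=c_a$, where $c_0=0$ and $c_\pi=-\log\pi$.

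### 2.3. The box principle

Write $\mathbb D(\rho)$ and $\mathbb D[\rho]$ for the open and closed discs of radius $\rho$. Let $C$ be compact and $S$ closed in an ambient space.

The cohomology of $C\times\mathbb D[\rho]^l$ is the colimit of the cohomology of $B\times\mathbb D(\rho')^l$, over open $B\supset C$ and $\rho'>\rho$. With supports in the inverse image of $S$, one takes instead the fibre of
$$R\Gamma(B\times\mathbb D(\rho')^l)\to R\Gamma((B\setminus S)\times\mathbb D(\rho')^l).$$
So a comparison that holds for **all** open $B$ in a neighbourhood of $C$, and all $\rho'$ slightly larger than $\rho$, holds on the compact box both with and without supports. The same applies to unequal radii, to annuli, and to the fibres $s=a$.

Such a comparison can be checked on the stalks of the derived direct image to $B$. It is therefore enough to take $B$ affinoid. The spaces in question are then quasi-Stein, and their de Rham cohomology is computed by global sections.

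## 3. Compact supports

We use Temkin's reduction of germs [Te, Theorem 2.4 and §4]. Let $z$ be a point of a boundaryless strictly analytic space. Let $\mathrm{RZ}_z$ be the Riemann–Zariski space of valuation rings of $\widetilde{\mathcal H}(z)$ containing $k$. Germs at $z$ of strictly analytic domains correspond bijectively to nonempty quasi-compact open subsets of $\mathrm{RZ}_z$. This bijection respects finite unions and intersections. If $|g_b(z)|\le1$ for finitely many functions $g_b$, it sends $\{|g_b|\le1\text{ for all }b\}$ to $\{R:\tilde g_b(z)\in R\text{ for all }b\}$.

Let $T$ be one of our tubes or fibres. Let $\mathcal Z$ be its weak formal scheme, supported on $Z\subset Y$, and let $M$ be its ambient space. A point $z\in T$ gives a map $\operatorname{Spec}\widetilde{\mathcal H}(z)\to Y$.

For open $U\subset Y$, define $S_z(U)$ to be the germ in $M$ corresponding to the valuation rings that have a centre on $U$. It is empty if $\mathrm{sp}(z)\notin U$. If $U$ is affine and contains $\mathrm{sp}(z)$, then
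$$S_z(U)=\{|g_b|\le1\text{ for all }b\},\tag{2}$$
where the $g_b$ are local lifts of generators of the $k$-algebra $\mathcal O(U)$.

**Lemma 3.1.**

1. $S_z$ preserves finite unions and intersections.
2. If $Y$ is proper, $S_z(Y)$ is the whole germ of $M$.
3. As germs, $S_z(Z)=T$ and $S_z(U)\cap T=\,]U[$.
4. Near $z$ there is a closed subset $S$ of $M$ whose germ at every nearby $z'\in T$ is $S_{z'}(U)$.
5. These germs are compatible with inverse image under morphisms of tubes over $Y$, and under Frobenius lifts.

*Proof.* Unions are clear. Intersections and (2) are the valuative criteria of separatedness and properness.

(3) Choose weak generators $t_b$ of $\mathcal O(\mathcal Z)$ over a power series ring whose variables generate the ideal of $Z$. Those variables have absolute value less than $1$ near $z$. So $T$ is cut out near $z$ by $|t_b|\le1$. The $t_b$ generate $\mathcal O(Z)$, hence $S_z(Z)=T$. For a principal open $Z_h$, formula (2) gives $S_z(Z_h)=T\cap\{|h|\ge1\}=\,]Z_h[$. Now use part (1).

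(4) We may assume that $U$ is affine. If $\mathrm{sp}(z)\notin U$, take $S$ empty. Otherwise cover $U\cap Z$ by finitely many $Z_h$, and lift the generators of $\mathcal O(U)$ to $g_b^h\in\mathcal O(\mathcal Z)[1/h]$. After shrinking around $z$, we may discard the $h$ with $|h(z)|<1$. For the others, $|g_b^h-g_b^{h'}|<1$ near $z$. Thus $S=\{|g_b^h|\le1\text{ for all }b\}$ is independent of $h$ there. It represents $S_{z'}(U)$ when $\mathrm{sp}(z')\in U$. If $\mathrm{sp}(z')\notin U$, then $z'\notin S$ by part (3), and both germs are empty.

(5) The pull-back of $g_b$ lifts the same generator, or its $p$-th power in the case of Frobenius. Apply formula (2). ∎

Let $\mathcal K$ be any of the complexes of sheaves in (1). Let $G$ denote the Godement resolution on the ambient space, and let $i:\,]U[\,\to T$ be the inclusion. Define
$$\mathcal K^U=i_*i^{-1}\mathcal K,\qquad \mathcal K_U=\big(\underline\Gamma_{S(U)}G\mathcal K\big)\big|_T .$$
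By Lemma 3.1, $\mathcal K_U$ is well defined, is supported on $]U[$, and is functorial in the tube. Both constructions therefore give complexes on the simplicial tube.

**Definition 3.2.** Define $R\Gamma_{\star,c}(Y,\mathcal E)$ by the formulas (1), replacing $E$ by $E(-D)$ and then each complex $\mathcal K$ by $\mathcal K_Y$.

Here $\mathcal E(-D)$ is the isocrystal $\mathcal E(\mathcal M_D)$ of [EY]. The operators $N$ and $\Psi_a$ act by functoriality. So does $\varphi$, using $\phi^*\mathcal O(-D)\subset\mathcal O(-D)$. If $Y$ is proper, then $\mathcal K_Y$ is a resolution of $\mathcal K$, and we recover the definition of [EY].

Since Godement sheaves are flasque, there are exact sequences
$$0\to\mathcal K^{U\cup U'}\to\mathcal K^U\oplus\mathcal K^{U'}\to\mathcal K^{U\cap U'}\to0,$$
$$0\to\mathcal K_{U\cap U'}\to\mathcal K_U\oplus\mathcal K_{U'}\to\mathcal K_{U\cup U'}\to0.\tag{3}$$

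**Lemma 3.3 (localisation).** Let $\mathcal L$ be $\mathcal K^U$ or $\mathcal K_U$. If $U\subset Z_\mu$, the restriction
$$R\Gamma(T_\bullet,\mathcal L)\to R\Gamma(T_\mu,\mathcal L)$$
is a quasi-isomorphism. For general $U$, restriction to the simplicial tube of any subfamily of charts covering $U$ is a quasi-isomorphism. The same holds for $T^a_\bullet$.

*Proof.* Suppose $U\subset Z_\mu$. We claim that
$$R\Gamma(T_{\underline\lambda},\mathcal L)\to R\Gamma(T_{\mu\underline\lambda},\mathcal L)$$
is a quasi-isomorphism. On the left, $\mathcal L$ is supported on $]Z_{\mu\underline\lambda}[$. By (Fib), finite closed covers and exhaustion, it suffices to treat a projection $C\times\mathbb D[\rho]^l\to C$ with $C$ small and compact. The connection and the support are pulled back from the base. By the box principle, the claim follows from termwise integration on an open polydisc.

The augmented simplicial space $T_{\mu\bullet}\to T_\mu$ has an extra degeneracy, obtained by repeating $\mu$. So $R\Gamma(T_\mu,\mathcal L)\to R\Gamma(T_{\mu\bullet},\mathcal L)$ is a quasi-isomorphism. Its inverse is restriction along the diagonal $T_\mu\to T_{\mu\mu}$. This proves the first assertion. The second follows from (3), by induction on the number of charts needed to cover $U$. ∎

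By taking unions of atlases, we see that Definition 3.2 is independent of the atlas. We also see that $\mathcal K^U$ computes the cohomology of $U$, and that $\mathcal K_U$, formed with $E(-D)$, computes its cohomology with compact support.

Multiplication by forms preserves supports. Hence a product $\mathcal K\otimes\mathcal K'\to\mathcal K''$ induces
$$\mathcal K^U\otimes\mathcal K'_U\to\mathcal K''_U\to\mathcal K''_Y.\tag{4}$$
This defines the cup products. The maps $\Psi_a$ and $\varphi$ are multiplicative, and $N$ is a derivation.

The sequences (3) let us reduce statements to charts. One first treats finite unions of principal opens of one chart, and then inducts on the number of charts. On a single chart, Lemma 3.1(3) shows that the support condition is simply support in the tube.

## 4. The connection near a stratum

Fix a chart with tube $T$. Let $J\subset[r]$ meet $[n]$. Put $P_J=V(x_j:j\in J)\subset P$, and let $X_J\subset T$ be its dagger generic fibre. This is a smooth dagger affinoid.

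For $j\in J$, the operator $\theta_j$ induces a linear endomorphism $\nu_j$ of $E_J=E|_{X_J}$, the *residue*. We say that $\mathcal E$ has *nilpotent vertical residues* if $\nu_i$ is nilpotent on $E_{\{i\}}$ for every chart and every $i\le n$. This property is preserved by duals and by twisting by $-D$.

**Lemma 4.1.** If $\mathcal E$ has a Frobenius structure, then $\nu_j$ is nilpotent on $E_J$ for all $j\in J$.

*Proof.* The Frobenius structure conjugates $\nu_j$ to $p\,\phi^*\nu_j$. Hence $c_l=\operatorname{tr}(\nu_j^l)$ satisfies $c_l=p^l\phi(c_l)$. The map $\phi$ does not increase the supremum norm on the reduced affinoid $X_J$. So $c_l=0$ for all $l\ge1$. ∎

For $\rho<1$ put
$$Q_J(\rho)=\{z\in T:|x_j(z)|\le\rho\text{ for }j\in J\}.$$
Both $P$ and $P_J\times\mathbb A^J$ are étale over $\mathbb A^{d+1}$. The two projections from their fibre product are étale and restrict to isomorphisms on the diagonal copy of $P_J$. They therefore identify the tubes of the special fibre of $P_J$, and also ambient neighbourhoods of compact subsets of these tubes [Be, §1.3]. Thus
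$$Q_J(\rho)\cong X_J\times\mathbb D[\rho]^J\tag{5}$$
as germs, compatibly with **all** the coordinates $x_j$. Near this set, $T$ is the inverse image of $X_J$ under the first projection $\mathrm{pr}$.

**Proposition 4.2.** Suppose that $\nu_j$ is nilpotent on $E_J$ for all $j\in J$. Near $Q_J(\rho)$ there is an isomorphism $E\cong\mathrm{pr}^*E_J$, equal to the identity on $X_J$, under which
$$\theta_j=x_j\frac{\partial}{\partial x_j}+\nu_j\qquad(j\in J),$$
while the remaining $\theta_j$ are those of $E_J$.

*Proof.* Put $\theta=\sum_{j\in J}\theta_j$ and $\mathfrak a=(x_j:j\in J)$. Let $e\ge1$ bound the rank of $E$. On $\mathfrak a^lE/\mathfrak a^{l+1}E$, the operator $\theta$ acts as $l+\sum\nu_j$. Thus
$$(\theta-l)^e\,\mathfrak a^lE\subset\mathfrak a^{l+1}E.\tag{6}$$
Choose $\rho<\rho'<\rho''<1$, and then $\eta<1$ with $\eta^{e^2}>\rho'/\rho''$. Take $v_0\in\Gamma(X_J,E_J)$ and lift it to $v\in\Gamma(Q_J(\rho''),E)$.

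*An estimate.* The exactified self-product of $\mathcal Z$ over $W^\varnothing$ has tube $T\times\mathbb D(1)^{d+1}$. Consider the one-dimensional disc on which the second set of coordinates is $(1+t)x_j$ for $j\in J$ and $x_j$ for $j\notin J$. On it, the Taylor isomorphism of $\mathcal E$ sends $v$ to
$$\sum_{l\ge0}\binom{\theta}{l}v\cdot t^l .$$
This section extends to a neighbourhood of the compact set $Q_J(\rho'')\times\mathbb D[\eta]$. So there are an affinoid neighbourhood $B$ of $X_J$ in its ambient space and a constant $c$ such that
$$\Big\|\binom{\theta}{l}v\Big\|_{B\times\mathbb D[\rho'']^J}\le c\,\eta^{-l}\qquad(l\ge0).\tag{7}$$
Norms are taken after embedding $E$ as a direct summand of a free module.

*A projector.* Define
$$b_l(\xi)=\prod_{j=1}^l(1-\xi/j),\qquad q_l=1-(1-b_l^e)^e.$$
The polynomial $q_l$ is integer-valued and has degree at most $e^2l$. It is therefore a $\mathbb Z$-linear combination of the $\binom\xi j$ with $j\le e^2l$. By (7), $\|q_l(\theta)v\|\le c\,\eta^{-e^2l}$.

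Moreover, $q_l\equiv1\pmod{\xi^e}$, and $q_l\equiv0\pmod{(\xi-j)^e}$ for $1\le j\le l$. By (6),
$$(q_l-q_{l-1})(\theta)v\in\mathfrak a^lE,\qquad \theta^eq_l(\theta)v\in\mathfrak a^{l+1}E .$$
On $B\times\mathbb D[\rho']^J$, the first of these sections therefore has norm at most $c(\rho'/\rho'')^l\eta^{-e^2l}$. This tends to $0$. So $q_l(\theta)v$ converges there to a section $v_\infty$. It restricts to $v_0$, and $\theta^ev_\infty\in\bigcap_l\mathfrak a^lE=0$.

*The isomorphism.* We have shown that restriction
$$\ker\big(\theta^e\mid\Gamma(Q_J(\rho),E)\big)\to\Gamma(X_J,E_J)$$
is surjective. It is injective because $\theta$ is invertible on $\mathfrak a^lE/\mathfrak a^{l+1}E$ for $l\ge1$. It is $\mathcal O(X_J)$-linear and commutes with every $\theta_j$. Its inverse gives a map $\iota:\mathrm{pr}^*E_J\to E$ that is horizontal for the stated connection.

Construct $\iota'$ in the same way for $E^\vee$. The function $\langle\iota v_0,\iota'v_0'\rangle$ is killed by a power of $\theta$. It is therefore independent of the $x_j$ with $j\in J$, and equals $\langle v_0,v_0'\rangle$. Thus $\iota$ has a left inverse. The ranks agree, so $\iota$ is an isomorphism. ∎

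## 5. Proof of Theorem A

By §3 we may assume that $Y$ is a chart. We treat ordinary cohomology and cohomology with supports in the tube together. For the latter we replace $E$ by $E(-D)$.

For $J$ as in §4, define complexes near $X_J$ by
$$\mathcal C_J=(E\otimes\omega^\bullet)/(x_j:j\in J),\qquad \bar{\mathcal C}_J=(E\otimes\bar\omega^\bullet)/(x_j:j\in J).$$
They retain the forms $d\log x_j$ for $j\in J$. For nonempty $I\subset[n]$, Proposition 4.2 identifies $\mathcal C_I$ with the subcomplex of $\mathrm{pr}_*(E\otimes\omega^\bullet)$ whose coefficients are constant in the variables $x_i$, $i\in I$.

**Lemma 5.1.** Let $I\subset[n]$ be nonempty, and fix radii less than $1$. Let $B$ be open in a sufficiently small ambient neighbourhood of $X_I$.

1. Inclusion of constants is a quasi-isomorphism
$$R\Gamma(B,\mathcal C_I)\to R\Gamma\Big(B\times\prod_{i\in I}\mathbb D(\rho_i),E\otimes\omega^\bullet\Big).$$
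Its inverse is restriction to the zero section.
2. Put $f=\prod_{j\in[n]\setminus I}x_j$. If $|f|\rho^{|I|}>|a|$ on $B$, inclusion of constants is a quasi-isomorphism
$$R\Gamma(B,\bar{\mathcal C}_I)\otimes_FL_a\to R\Gamma\big((B\times\mathbb D(\rho)^I)_{s=a},E\otimes\bar\omega^\bullet\big).$$

*Proof.* By §2.3 we may compute with affinoid $B$.

(1) A section is a series $\sum_{\alpha\in\mathbb N^I}v_\alpha x^\alpha$, with coefficients in $\Gamma(B,\mathcal C_I)$, that converges on all smaller closed polydiscs. The differential preserves $\alpha$.

Let $h_i$ be contraction with $\theta_i$. On the part of index $\alpha$,
$$\nabla h_i+h_i\nabla=\alpha_i+\nu_i .$$
For each $\alpha\ne0$ choose $i$ with $\alpha_i\neq0$. Then $(\alpha_i+\nu_i)^{-1}h_i$ contracts that part. Since $\nu_i$ is nilpotent, these homotopies have norm $O((\sum_j\alpha_j)^e)$. They therefore preserve convergence on the open polydisc.

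(2) The fibre has equation $\prod_{i\in I}x_i=b$, where $b=a/f$ has supremum norm less than $\rho^{|I|}$. For $\min_i\alpha_i=0$ and $l\ge0$, make the substitution
$$x^{\alpha+l(1,\dots,1)}\mapsto b^lx^\alpha .$$
On closed polydiscs of radius close to $\rho$, this is a bounded projector whose kernel is the ideal of the fibre. Sections on the fibre are therefore uniquely convergent series $\sum_{\min\alpha=0}v_\alpha x^\alpha$, with coefficients in $\Gamma(B,\bar{\mathcal C}_I)\otimes L_a$.

The differential again preserves $\alpha$. For $\alpha\ne0$ choose $i,i'$ with $\alpha_i\ne0=\alpha_{i'}$. The contraction $h_i-h_{i'}$ kills $d\log s$, so it acts on relative forms. The homotopies
$$(\alpha_i+\nu_i-\nu_{i'})^{-1}(h_i-h_{i'})$$
contract the nonconstant part and satisfy the same bound. ∎

**Step 1: shrinking the tube.** For $\underline\rho=(\rho_1,\dots,\rho_n)\in(0,1)^n$ put
$$T(\underline\rho)=\bigcup_{\emptyset\ne I\subset[n]}Q_I(\rho_{|I|}).$$
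Every intersection in this closed cover is the product of some $X_I$ with a closed polydisc. By Lemma 5.1(1) and the box principle, its cohomology with coefficients in $E\otimes\omega^\bullet$ does not depend on the radii. Hence restriction from $T(\underline\rho')$ to $T(\underline\rho)$ is a quasi-isomorphism whenever $\underline\rho'\ge\underline\rho$.

These compact sets exhaust $T$. So restriction from $T$ to any $T(\underline\rho)$ is a quasi-isomorphism, with or without supports. Filtering by the degree in $u$ gives the same statement for $E\otimes\omega^\bullet[u]_m$.

Choose
$$|a|^{1/n}<\rho_1<\rho_2<\dots<\rho_n<1 .$$
At each point of the fibre $s=a$, some $|x_i|$ is at most $\rho_1$. The whole fibre therefore lies over $T(\underline\rho)$, and we may replace $T$ by $T(\underline\rho)$.

**Step 2: a cover adapted to the fibre.** For nonempty $I\subset[n]$ put
$$R_I=\{z\in Q_I(\rho_{|I|}):|x_j(z)|\ge\rho_{|I|+1}\text{ for }j\in[n]\setminus I\}.$$
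These closed sets cover $T(\underline\rho)$. Indeed, given $z$, take $I$ of maximal size with $z\in Q_I(\rho_{|I|})$; then $z\in R_I$.

On $R_I$ we have $|x_i|<|x_j|$ for $i\in I$ and $j\in[n]\setminus I$. Hence $R_I\cap R_{I'}$ is empty unless one of $I,I'$ contains the other. A nonempty intersection of these sets is thus indexed by a chain. Let $I$ be the smallest member of the chain. By (5), the intersection is
$$C\times\mathbb D[\rho_{|I|}]^I,$$
where $C\subset X_I$ is compact and $|f|\rho_{|I|}^{|I|}\ge\rho_1^n>|a|$ on $C$.

Both parts of Lemma 5.1 apply near $C$. By Mayer–Vietoris and the box principle, it remains to show that
$$\varinjlim_mR\Gamma(B,\mathcal C_I[u]_m)\otimes_FL_a\longrightarrow R\Gamma(B,\bar{\mathcal C}_I)\otimes_FL_a,\qquad u\mapsto c_a,\tag{8}$$
is a quasi-isomorphism, and that $N^e=0$ on the cohomology of its source.

**Step 3: the constant complex.** Fix $i\in I$ and replace $d\log x_i$ by $d\log s$ in the basis of $\omega^1$. The dual vector fields still commute. The one dual to $d\log s$ is $\theta_i$, which acts on $E_I$ as $\nu_i$.

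Put $A=\Gamma(B,G\bar{\mathcal C}_I)$. Since $du=-d\log s$, the source of (8), before extension of scalars, is
$$\operatorname{Cone}\big(\nu_i-\partial_u:A[u]\to A[u]\big)[-1].$$
As $\nu_i^e=0$, the operator $\exp(u\nu_i)$ is an automorphism of $A[u]$. It conjugates $-\partial_u$ to $\nu_i-\partial_u$. So $\nu_i-\partial_u$ is surjective with kernel $\exp(u\nu_i)A\cong A$.

On this copy of $A$, the map (8) is the automorphism $\exp(c_a\nu_i)$, and $N$ acts as $\nu_i$. Nilpotence of $N$ is preserved by the finitely many Mayer–Vietoris steps. This proves Theorem A. ∎

## 6. Finiteness

The exact sequences $0\to\mathcal K\to\mathcal K[u]_{m+1}\xrightarrow{N}\mathcal K[u]_m\to0$, for $\mathcal K=E\otimes\omega^\bullet$, give
$$0\to\operatorname{coker}(N\mid H^{i-1}_{\mathrm{HK}})\xrightarrow{\ \partial\ }H^i_\varnothing\xrightarrow{\ \kappa\ }\ker(N\mid H^i_{\mathrm{HK}})\to0.\tag{9}$$
The same holds with compact supports.

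We use the following known result. Consider a vector bundle with integrable connection and Frobenius structure on the dagger generic fibre of a smooth affine $W$-scheme. It is an overconvergent $F$-isocrystal [Be, §2.5], and its de Rham cohomology is finite-dimensional [Ke1, Theorem 1.2.1].

**Proposition 6.1.** For an $F$-isocrystal, all the spaces $H^i_\star(Y,\mathcal E)$ are finite-dimensional.

*Proof.* We may assume that $Y$ is a chart. We first show that $H^*(X_J,\mathcal C_J)$ is finite-dimensional for every $J\subset[r]$ meeting $[n]$.

Let $j\in[r]\setminus J$ and $\rho<1$. By Lemma 4.1, Proposition 4.2 applies to $J\cup\{j\}$. It describes $\mathcal C_J$ near
$$X_J\cap\{|x_j|\le\rho\}=X_{J\cup\{j\}}\times\mathbb D[\rho].$$
The homotopy $(\alpha+\nu_j)^{-1}h_j$ contracts the coefficient of $x_j^\alpha$ for every nonzero $\alpha\in\mathbb Z$. These homotopies preserve convergence on open discs and on open annuli. So restriction from $\{|x_j|\le\rho\}$ to $\{|x_j|=\rho\}$ is a quasi-isomorphism.

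By Mayer–Vietoris, restriction from $X_J$ to $X_J\cap\{|x_j|\ge\rho\}$ is a quasi-isomorphism. Letting $\rho\to1$, we may replace $X_J$ by $X_J\cap\{|x_j|=1\}$. In other words, we may replace $P$ by $P[1/x_j]$.

Do this for every $j\in[r]\setminus J$. The operators $\theta_j$ with $j\notin J$ then define a connection without poles on $E_J$. Since $\phi$ acts on each coordinate separately, $\Phi$ restricts to a Frobenius structure on this connection.

Filter $\mathcal C_J$ by the number of factors $d\log x_j$ with $j\in J$. The graded pieces are finite sums of shifts of the de Rham complex of $E_J$. Kedlaya's theorem now proves that $H^*(X_J,\mathcal C_J)$ is finite-dimensional.

By Step 1 of §5, $H^*_\varnothing(Y,\mathcal E)$ is obtained from finitely many $H^*(X_I,\mathcal C_I)$ by Mayer–Vietoris. So it is finite-dimensional. By (9), $N$ has finite-dimensional kernel on $H^i_{\mathrm{HK}}$. Since $N$ is nilpotent, $H^i_{\mathrm{HK}}$ is finite-dimensional. Theorem A gives the cases $\star=0,\pi$. ∎

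## 7. Duality over $V^\sharp$

Let $X\subset M$ be a smooth dagger affinoid of pure dimension $d$ over $K$. There is a trace $t_X:H^d_X(M,\Omega^d)\to K$, induced by the trace on a Stein neighbourhood [Bey]. We use the following known properties.

**(S1)** Let $\mathcal F$ be a vector bundle. Then $H^j_X(M,\mathcal F^\vee\otimes\Omega^d)$ vanishes for $j\ne d$. For $j=d$, the trace identifies it with the continuous dual of $\Gamma(X,\mathcal F)$, taken with its inductive limit topology. See [GK1, Theorem 4.4] and [AGN, Proposition 5.15].

**(S2)** The trace is compatible with open immersions, in particular with isomorphisms [AGN, Lemma 5.16]. It vanishes on $dH^d_X(M,\Omega^{d-1})$; see [GK1, §4] and [AL].

**(S3)** The trace commutes with change of the ground field. If $g:X'\to X$ is finite étale of constant degree, then $t_{X'}\circ g^*=(\deg g)\,t_X$. These follow from the corresponding statements for Stein neighbourhoods [Ma].

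### 7.1. A single chart

Let $Z$ be a chart and put $X=T^\pi$. This is a smooth dagger affinoid on which $x_1,\dots,x_n$ are invertible. Thus $\bar\omega^\bullet=\Omega^\bullet(\log D)$ and $\bar\omega^d(-D)=\Omega^d$.

By Lemma 3.3 and (S1), the complexes $R\Gamma_\pi(Z,\mathcal E)$ and $R\Gamma_{\pi,c}(Z,\mathcal E^\vee)$ are represented by
$$A^\bullet=\Gamma(X,E\otimes\bar\omega^\bullet),\qquad H^d_X\big(M,E^\vee(-D)\otimes\bar\omega^\bullet\big)[-d].$$
In particular, $H^i_{\pi,c}(Z)=0$ for $i>2d$. By (S2), $t_X$ defines a functional $t_Z$ on $H^{2d}_{\pi,c}(Z)$. By (S1) and the Leibniz rule, the resulting pairing identifies the second complex with the continuous dual of $A^\bullet$, shifted by $[-2d]$.

The spaces $A^i$ are of compact type, and so are their closed subspaces [ST, §1]. By Proposition 6.1, the boundaries have a finite-dimensional complement $H$ in the space of $i$-cycles. The surjection from $A^{i-1}\oplus H$ onto the cycles is open, by the open mapping theorem. Thus the differentials are strict and have closed images.

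Since $K$ is discretely valued, the Hahn–Banach theorem applies. It shows that the cohomology of the dual complex is the dual of the cohomology. Hence $t_Z(x\cup y)$ is a perfect pairing.

### 7.2. Gluing the traces

By (3), $H^i_{\pi,c}(U)=0$ for every open $U\subset Y$ and every $i>2d$. Applying (3) again shows that
$$U\mapsto H^{2d}_{\pi,c}(U)^*$$
is a Zariski sheaf. By (S2), the sections $t_Z$ are compatible with passage to principal opens.

To compare two charts $\lambda,\mu$, shrink both to a common principal open on which (Fib) holds. A section of $\mathcal Z_{\mu\lambda}\to\mathcal Z_\lambda$ gives a map $g:\mathcal Z_\lambda\to\mathcal Z_\mu$ over $\mathcal S$ lifting the identity. Its base change to $V$ is a map of flat weak formal schemes that is an isomorphism modulo $\pi$. It is therefore an isomorphism.

The two restrictions of a class on $T^\pi_\bullet$ have the same pull-back to $T^\pi_{\mu\lambda}$. So the two identifications given by Lemma 3.3 differ by $g^*$. By (S2), the two traces agree.

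The $t_Z$ thus glue to a canonical functional
$$\mathrm{Tr}_\pi:H^{2d}_{\pi,c}(Y)\to K .$$

### 7.3. Gluing the duality

For every open $U$, the product (4) and $\mathrm{Tr}_\pi$ give a map
$$H^i_\pi(U,\mathcal E)\to H^{2d-i}_{\pi,c}(U,\mathcal E^\vee)^*.$$
Under (4), the maps in the two sequences (3) are adjoint at the level of complexes. So we obtain a morphism, up to sign, from the first Mayer–Vietoris sequence to the dual of the second. It is an isomorphism on charts by §7.1. By the five lemma it is an isomorphism for all $U$.

Together with Proposition 6.1, this proves Theorem B(1) and (2) for $\star=\pi$.

## 8. End of the proof of Theorem B

Apply §7 with $V=W$, $\pi=p$ and $\log p=0$, and define
$$\mathrm{Tr}_{\mathrm{HK}}=\mathrm{Tr}_p\circ\Psi_p,\qquad \mathrm{Tr}_0=\mathrm{Tr}_{\mathrm{HK}}\circ\Psi_0^{-1}.$$

**Lemma 8.1.** On $H^{2d}_{\mathrm{HK},c}(Y)$ we have
$$N=0,\qquad \mathrm{Tr}_{\mathrm{HK}}\circ\varphi=p^d\sigma\circ\mathrm{Tr}_{\mathrm{HK}},\qquad \mathrm{Tr}_\pi\circ\Psi_\pi=\mathrm{Tr}_{\mathrm{HK}} .$$
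The last identity holds for every $V$, $\pi$ and $\log$.

*Proof.* Let $Y'\subset Y$ be dense and open. Since $Y$ is reduced, a function on the fibre $T^p$ of a chart is zero if it vanishes on the tube of $Y'$. So $H^0_p(Y)\to H^0_p(Y')$ is injective. By §7 and Theorem A, the map
$$H^{2d}_{\mathrm{HK},c}(Y')\to H^{2d}_{\mathrm{HK},c}(Y)$$
is surjective. It is compatible with all the operators and traces in the lemma.

Generically, $Y$ is smooth over $k$ and its log structure is pulled back from $k^0$. We may therefore assume that $Y$ is a chart with
$$P=\mathbb A^1_s\times P',\qquad n=r=1,$$
where $P'$ is étale over $\mathbb G_{m,W}^d$. Let $X'\subset M'$ be the dagger generic fibre of $P'$. Then $T=\mathbb D(1)\times X'$, and pull-back gives
$$\iota:H^{2d}_{X'}(M',\Omega^\bullet)\to H^{2d}_{\mathrm{HK},c}(Y).$$

Pulled-back forms involve neither $s$ nor $u$. So $N\iota=0$, and $\Psi_\pi\iota$ is extension of scalars to $K$. Taking $V=W$ shows that $\iota$ is bijective. This gives the first identity, and (S3) gives the third.

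Finally, $\iota$ commutes with Frobenius. The linearisation of $\phi$ on $X'$ is a base change of the $p$-th power map of $\mathbb G_m^d$. It is finite étale of degree $p^d$. So (S3) gives the second identity. ∎

**The cases $\star=\mathrm{HK},0$.** The maps $\Psi_a$ are multiplicative and preserve traces, which proves part (4). By Theorem A, finiteness and perfectness pass from $\star=\pi$ to $\star=\mathrm{HK}$, and then to $\star=0$.

The identities in part (3) follow from Lemma 8.1, because $\varphi$ is multiplicative, $N$ is a derivation, and $\Psi_0$ commutes with $\varphi$. If $\varphi x=0$, then $\langle x,y\rangle=0$ for all $y$, so $x=0$. The same argument applies in the other variable. Since $\sigma$ is bijective and the spaces are finite-dimensional, $\varphi$ is bijective.

**The case $\star=\varnothing$.** Finiteness follows from (9). We have $H^{2d+1}_{\mathrm{HK},c}(Y)=0$, and $N=0$ on $H^{2d}_{\mathrm{HK},c}(Y)$. Hence
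$$\partial:H^{2d}_{\mathrm{HK},c}(Y)\to H^{2d+1}_{\varnothing,c}(Y)$$
is an isomorphism. Put $\mathrm{Tr}_\varnothing=\mathrm{Tr}_{\mathrm{HK}}\circ\partial^{-1}$.

Multiplication by a form not involving $u$ commutes with $N$. Therefore
$$\partial x\cup y=\pm\partial(x\cup\kappa y),\qquad x\cup\partial y=\pm\partial(\kappa x\cup y).$$
Consider (9) for $H^i_\varnothing(Y,\mathcal E)$ and for $H^{2d+1-i}_{\varnothing,c}(Y,\mathcal E^\vee)$. These formulas show that the two images of $\partial$ are orthogonal. They also show that each image pairs with the opposite quotient by the Hyodo–Kato pairing between $\operatorname{coker}N$ and $\ker N$, up to sign.

Those pairings are perfect, since the adjoint of $N$ is $-N$. So $\langle\ ,\ \rangle_\varnothing$ is perfect.

Finally, $N\varphi=p\varphi N$ gives $\varphi\partial=p\,\partial\varphi$. This gives the factor $p^{d+1}$ in part (3), and bijectivity of $\varphi$ follows as before. Theorem B is proved. ∎

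## 9. Two remarks

**The trace of Ertl and Yamada.** Suppose that $Y$ is proper. By Theorem B, the Hyodo–Kato trace used in [EY] has the form $y\mapsto\mathrm{Tr}_{\mathrm{HK}}(c\cup y)$ for some $c\in H^0_{\mathrm{HK}}(Y)$. It gives a perfect pairing for constant coefficients, so $c$ is a unit. The pairings of [EY], with their own normalisation, are therefore perfect for every $F$-isocrystal.

**The residue hypothesis in Theorem A cannot be omitted.** Take $Y=k^0$, and let $\mathcal E$ be the rank-one isocrystal attached to its log structure in [EY, §2]. It has a basis vector $v$ with $\nabla v=v\,d\log s$. The operator $s\partial_s+1$ is bijective on functions on the open unit disc. Hence $R\Gamma_{\mathrm{HK}}(Y,\mathcal E)=0$, whereas $H^0_\pi(Y,\mathcal E)=K$.
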